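\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A short proof of the well-posedness of the ideal MHD equations\\ in the Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Miao and Zhang on local well-posedness and blow-up for the ideal MHD equations in $F^s_{p,q}$. The Leray projector is made part of the dyadic block, so that a single commutator accounts for both the transport term and the pressure. This commutator is bounded pointwise after one frequency splitting. The proof uses no paraproducts, no product estimates in $F^s_{p,q}$ and no vector-valued maximal inequality.
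\end{abstract}

\section{Introduction}

We consider the Cauchy problem for the ideal MHD equations on $\R^d$, $d\ge2$:
\begin{equation}\label{MHD}
\left\{
\begin{aligned}
&\pa_tu+u\cdot\na u=-\na\pi+b\cdot\na b,\\
&\pa_tb+u\cdot\na b=b\cdot\na u,\\
&\dv u=\dv b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{aligned}\right.
\end{equation}
Here $u$ is the velocity, $b$ is the magnetic field, and $\pi$ is the sum of the fluid pressure and $\frac12|b|^2$. The equations are understood in the sense of distributions, and no condition is imposed on $\pi$.

Local solvability in $H^s$, $s>\frac d2+1$, follows from energy estimates \cite{Maj}, and Caflisch, Klapper and Steele \cite{CKS} carried the Beale--Kato--Majda criterion \cite{BKM} over to \eqref{MHD}. The study of ideal fluids in Triebel--Lizorkin spaces began with Chae's work on the Euler equations \cite{Chae}. Chen, Miao and Zhang \cite{CMZ} proved local well-posedness and a blow-up criterion for \eqref{MHD} in $F^s_{p,q}$ when $1<p,q<\infty$ and $s>\frac dp+1$. They also repaired a step of \cite{Chae} by following all dyadic blocks along the same flow. Guo and Li \cite{GL} added continuous dependence and the case $p=1$ for the Euler equations. Zhang and Yan \cite{ZY1,ZY2} developed a general transport theory in these spaces, and in \cite{ZY1} deduced Hadamard well-posedness of \eqref{MHD}, including endpoint indices. For spaces of generalized smoothness, see \cite{HR}.

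The proofs known to us share one plan. The commutator $[v\cdot\na,\Delta_k]$ is expanded by Bony's decomposition, and its pieces are estimated with the Fefferman--Stein inequality \cite{FS}. The pressure is treated separately, by a product estimate and the boundedness of the Riesz transforms on $\dot F^s_{p,q}$. The approximate solutions are shown to converge in a space of lower regularity, and continuity in time in $F^s_{p,q}$ needs a further argument.

The aim of this paper is to prove the theorem of \cite{CMZ} without these steps. Let $P$ be the Leray projector. If $z$ is divergence free and $\pa_tz+P(v\cdot\na z)=0$, then $\Delta_kz=P\Delta_kz$, and so
\begin{equation}\label{idea}
(\pa_t+v\cdot\na)\Delta_kz=[v\cdot\na,P\Delta_k]z.
\end{equation}
Like $\Delta_k$, the operator $P\Delta_k$ is convolution with a rescaled Schwartz function, so the pressure requires no estimate of its own in $\dot F^s_{p,q}$. Splitting $z$ once, at frequency $2^{k-2}$, gives
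\begin{equation}\label{pointwise}
\big|[v\cdot\na,P\Delta_k]z\big|\lesssim
\|\na v\|_\infty\,\phi_k*|z-S_{k-2}z|+\|\na z\|_\infty\,\phi_k*|v-S_{k-2}v|,
\end{equation}
where $\phi_k$ is a positive averaging kernel at scale $2^{-k}$. These averages are linear operators, and the scalar maximal theorem suffices to bound them on $L^p(\ell^q)$. Since \eqref{pointwise} involves only the high frequencies of $v$ and $z$, it also controls the high-frequency tails of the approximate solutions. A difference estimate in $L^p$ then makes them converge in $C([0,T];F^s_{p,q})$ itself.

The result is the following.

\begin{Theorem}\label{main}
Let $1<p<\infty$, $1\le q<\infty$ and $s>\frac dp+1$.

{\bf (i) Local existence and uniqueness.} For every $M>0$ there is $T=T(M)>0$ such that, for all divergence-free $u_0,b_0\in F^s_{p,q}$ with $\|(u_0,b_0)\|_{F^s_{p,q}}\le M$, the system \eqref{MHD} has a solution $(u,b)\in C([0,T];F^s_{p,q})$. On any time interval starting at $0$, there is at most one solution with these data that is continuous with values in $F^s_{p,q}$.

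{\bf (ii) Blow-up criterion.} Let $(u,b)\in C([0,T^*);F^s_{p,q})$ be a solution, with $T^*<\infty$. Then $\limsup_{t\nearrow T^*}\|(u,b)(t)\|_{F^s_{p,q}}=\infty$ if and only if
\begin{equation}\label{crit}
\int_0^{T^*}\|(\na\times u,\na\times b)(t)\|_{\dot F^0_{\infty,\infty}}\,dt=\infty .
\end{equation}
If the integral is finite, the solution extends beyond $T^*$.
\end{Theorem}

\begin{Remark}
For $q>1$ this is Theorem 1.1 of \cite{CMZ}. The case $q=1$ and continuous dependence on the data (Remark \ref{cont}) come out of the same argument. Both are already in \cite{ZY1}, which also treats $p=1$ and $q=\infty$. Our contribution is the proof.
\end{Remark}

\begin{Remark}
From \cite{CMZ} we keep the Els\"asser variables, the use of one flow for all blocks, and the iteration with truncated data. Cobb and Fanelli \cite{CF} commute $P$ with the transport operator for an MHD system in Besov spaces, using Bony's decomposition. The kernel formula \eqref{kernel} is of the type used by DiPerna and Lions \cite{DL}. Our tail seminorms are a simple form of frequency envelopes \cite{Tao,KT}; see \cite{ABITZ} for their use in proving continuity of solutions and of flow maps. Lemma \ref{avg} is the convolution analogue of an inequality of Stein \cite{St2}, and its proof is the classical duality argument, cf.\ \cite{FS}. The logarithmic inequality \eqref{log}, which we reprove, is known \cite{KOT,Chae}.
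\end{Remark}

\noindent{\bf Notation.} We write $F=F^s_{p,q}$, and $\|\cdot\|_r$ is the norm of $L^r(\R^d)$. The symbol $A\lesssim B$ means $A\le CB$, with $C$ independent of the functions involved and of the indices $k,n,N$. The norm of a pair is the sum of the norms of its entries, $\na\times u=(\pa_iu_j-\pa_ju_i)_{i,j}$, and repeated coordinate indices are summed.

\section{Preliminaries}

Fix a smooth radial function $\chi$ that equals $1$ for $|\xi|\le\frac34$ and vanishes for $|\xi|\ge\frac43$. For $k\in\Z$ put $S_k=\chi(2^{-k}D)$ and $\Delta_k=S_{k+1}-S_k$. The symbol of $\Delta_k$ is supported in $\frac34 2^k\le|\xi|\le\frac83 2^k$. For a sequence of functions let $\|(f_k)\|_{L^p(\ell^q)}=\|(\sum_{k\in\Z}|f_k|^q)^{1/q}\|_p$. The norms in Theorem \ref{main} are
\[
\|f\|_F=\|f\|_p+\|(2^{ks}\Delta_kf)\|_{L^p(\ell^q)},\qquad
\|f\|_{\dot F^0_{\infty,\infty}}=\sup_{k\in\Z}\|\Delta_kf\|_\infty ,
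\]
and $F$ is a Banach space \cite{Tri}. We take three classical facts from harmonic analysis.

\begin{itemize}
\item[(A)] \emph{Bernstein's inequalities} \cite[Ch.~2]{BCD}. For integers $m\ge0$ and $p\le r\le\infty$,
\[
\|\na^m\Delta_kf\|_r\lesssim2^{k(m+\frac dp-\frac dr)}\|\Delta_kf\|_p,\qquad
\|\Delta_kf\|_p\lesssim2^{-km}\|\na^mf\|_p .
\]
\item[(B)] \emph{The scalar maximal theorem} \cite[Chs.~I, III]{St1}. Let $\phi(x)=c(1+|x|)^{-d-1}$ with $\int\phi=1$, and $\phi_k=2^{kd}\phi(2^k\cdot)$. Then $\big\|\sup_k\phi_k*|g|\big\|_r\le C_r\|g\|_r$ for $1<r\le\infty$.
\item[(C)] \emph{The Helmholtz decomposition in $L^p$} (boundedness of the Riesz transforms, \cite[Ch.~II]{St1}). The Fourier multipliers $Q$, with symbol $\xi\otimes\xi/|\xi|^2$, and $P=I-Q$ are bounded on $L^p$. They project onto the gradient fields and the divergence-free fields in $L^p$, respectively.
\end{itemize}

Clearly $\|\Delta_kf\|_p\lesssim\min(1,2^{-ks})\|f\|_F$. With $\delta=\min(1,\frac dp,s-1-\frac dp)>0$, fact (A) gives
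\begin{equation}\label{blocks}
\|\Delta_kf\|_\infty+\|\na\Delta_kf\|_p+\|\na\Delta_kf\|_\infty\lesssim2^{-\delta|k|}\|f\|_F .
\end{equation}
Summing over $k$ shows that $F\hookrightarrow W^{1,p}\cap C^1_b$. We fix $C_1$ with $\|\na f\|_\infty\le C_1\|f\|_F$. Fact (A) also gives $W^{m,p}\hookrightarrow F$ for $m>s$.

If $v,z\in F$ are divergence free, then so is $v\cdot\na z-z\cdot\na v=\pa_j(v_jz-z_jv)\in L^p$. Hence
\begin{equation}\label{swap}
Q(v\cdot\na z)=Q(z\cdot\na v).
\end{equation}

For $N\in\N\cup\{-\infty\}$ we define the \emph{tail seminorm}
\[
[f]_N=\|(w_k\Delta_kf)\|_{L^p(\ell^q)},\qquad w_k=2^{ks}\min(1,2^{k-N}).
\]
Thus $\|f\|_F=\|f\|_p+[f]_{-\infty}$. Each $[\cdot]_N$ is translation invariant, so Minkowski's inequality gives
\begin{equation}\label{kappa}
[S_nf]_N\le\kappa[f]_N,\qquad \|S_nf\|_F\le\kappa\|f\|_F,\qquad\text{where }\kappa=\|\mathcal F^{-1}\chi\|_1 .
\end{equation}

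\begin{Lemma}\label{tails}
Let $f\in F$. Then $[f]_N\to0$ as $N\to\infty$, and
\begin{align}
\|f\|_F&\le C2^{Ns}\|f\|_p+[f]_N &&(N\in\N),\label{split}\\
\big\|\big(w_k(f-S_{k-2}f)\big)\big\|_{L^p(\ell^q)}&\lesssim[f]_N &&(N\in\N\cup\{-\infty\}).\label{high}
\end{align}
\end{Lemma}

\begin{proof}
The limit follows from dominated convergence, as $p,q<\infty$. For \eqref{split}, note that $w_k=2^{ks}$ when $k\ge N$ and that $\sum_{k<N}2^{ks}\|\Delta_kf\|_p\lesssim2^{Ns}\|f\|_p$. For \eqref{high}, write $f-S_{k-2}f=\sum_{m\ge-2}\Delta_{k+m}f$ and use $w_k\le4\cdot2^{-ms}w_{k+m}$ for $m\ge-2$. The left side is then at most $4\sum_{m\ge-2}2^{-ms}[f]_N$.
\end{proof}

\begin{Lemma}\label{avg}
For all $1<p<\infty$, $1\le q<\infty$ and $f_k\ge0$, we have $\|(\phi_k*f_k)\|_{L^p(\ell^q)}\lesssim\|(f_k)\|_{L^p(\ell^q)}$.
\end{Lemma}

\begin{proof}
Suppose $q\le p$, and let $r\in(1,\infty]$ be the exponent conjugate to $p/q$. For $g\ge0$ with $\|g\|_r=1$, Jensen's inequality, the evenness of $\phi$ and (B) give
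\[
\int g\sum_k(\phi_k*f_k)^q\le\int g\sum_k\phi_k*f_k^q
\le\int\Big(\sup_k\phi_k*g\Big)\sum_kf_k^q\lesssim\|(f_k)\|_{L^p(\ell^q)}^q .
\]
Taking the supremum over $g$ settles this case. If $q>p$, then $q'<p'$. The operator $(f_k)\mapsto(\phi_k*f_k)$ is symmetric and, by the first case, bounded on $L^{p'}(\ell^{q'})$. By duality it is bounded on $L^p(\ell^q)$.
\end{proof}

\section{The proof of Theorem \ref{main}}

Put $z^\pm=u\pm b$. Then \eqref{MHD} reads $\pa_tz^\pm+z^\mp\cdot\na z^\pm=-\na\pi$, $\dv z^\pm=0$. Write $z=(z^+,z^-)$ and $z^*=(z^-,z^+)$, and let all operations act on pairs entry by entry. For divergence-free $z$ that are continuous in time with values in $F$, the system is equivalent to
\begin{equation}\label{proj}
\pa_tz+P(z^*\cdot\na z)=0,\qquad z(0)=z_0:=(u_0+b_0,\,u_0-b_0).
\end{equation}
Indeed, $z^*\cdot\na z$ is continuous with values in $L^p$. After testing the equations against a function of $t$ we may therefore apply $P$, which removes the gradient. This gives \eqref{proj} and shows that $z$ is $C^1$ with values in $L^p$. Conversely, if \eqref{proj} holds, then $\pa_tz^\pm+z^\mp\cdot\na z^\pm=Q(z^\mp\cdot\na z^\pm)$, and by \eqref{swap} the right side is the same gradient for both signs.

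\medskip
\noindent{\bf Step 1. A priori estimates.}
We estimate solutions of the linear equation
\begin{equation}\label{lin}
\pa_tz+P(v\cdot\na z)=0,\qquad \dv v=\dv z=0 .
\end{equation}

\begin{Proposition}\label{apriori}
There is a constant $C_0$ with the following property. Let $v,z,\tilde v,\tilde z\in C([0,T];F)$, and suppose that $(v,z)$ and $(\tilde v,\tilde z)$ satisfy \eqref{lin}. Then for $0\le t\le T$,
\begin{align}
\|(z-\tilde z)(t)\|_p&\le\|(z-\tilde z)(0)\|_p+C_0\int_0^t\big(\|\na v\|_\infty\|z-\tilde z\|_p+\|\na\tilde z\|_\infty\|v-\tilde v\|_p\big)\,d\tau,\label{diff}\\
\rho(z(t))&\le\rho(z(0))+C_0\int_0^t\big(\|\na v\|_\infty\,\rho(z)+\|\na z\|_\infty\,\rho(v)\big)\,d\tau,\label{tame}
\end{align}
where $\rho$ is $\|\cdot\|_F$ or any of the seminorms $[\cdot]_N$.
\end{Proposition}

\begin{proof}
Since $v\in C([0,T];C^1_b)$ is divergence free, its flow $X_t$ consists of measure-preserving diffeomorphisms. Composition with $X_t$ is thus an isometry of $L^p$ and of $L^p(\ell^q)$. For $g\in C^1([0,T];L^p)\cap C([0,T];W^{1,p})$ we have
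\begin{equation}\label{flow}
g(t)\circ X_t=g(0)+\int_0^t(\pa_\tau g+v\cdot\na g)(\tau)\circ X_\tau\,d\tau .
\end{equation}
To see this, apply the chain rule to $S_ng$ and let $n\to\infty$ in $L^p$.

By \eqref{swap}, the difference $g=z-\tilde z$ satisfies
\[
\pa_tg+v\cdot\na g=Q(g\cdot\na v)-P\big((v-\tilde v)\cdot\na\tilde z\big).
\]
Taking $L^p$ norms in \eqref{flow} and using (C) gives \eqref{diff}.

Next apply \eqref{flow} to $g=\Delta_kz$, which satisfies \eqref{idea}. Multiply by $w_k$ and take the $L^p(\ell^q)$ norm. Minkowski's inequality gives
\[
[z(t)]_N\le[z(0)]_N+\int_0^t\big\|\big(w_k[v\cdot\na,P\Delta_k]z\big)\big\|_{L^p(\ell^q)}\,d\tau ,
\]
and Proposition \ref{comm} of the Appendix yields \eqref{tame} for $\rho=[\cdot]_N$. Adding the case $N=-\infty$ to \eqref{diff} with $\tilde z=0$ gives \eqref{tame} for $\rho=\|\cdot\|_F$.
\end{proof}

The same estimates hold for pairs, by adding those for the two entries.

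\medskip
\noindent{\bf Step 2. Approximate solutions and uniform estimates.}
We need to solve \eqref{lin} only for smooth coefficients and data. Let $W=\bigcap_{m\ge0}W^{m,p}$.

\begin{Lemma}\label{solve}
If $v\in C([0,T];W)$ and $f\in W$ are divergence free, then \eqref{lin} has a solution $z\in C^1([0,T];W)$ with $z(0)=f$.
\end{Lemma}

\begin{proof}
All space derivatives of $v$ are bounded and continuous on $[0,T]\times\R^d$. The same is therefore true of the space derivatives of positive order of $X_t$ and $X_t^{-1}$. Hence the operators
\[
U_tg=g\circ X_t,\qquad U_t^{-1},\qquad B_tg=Q(g\cdot\na v(t))
\]
are bounded on each $W^{m,p}$, uniformly in $t$. They are strongly continuous in $t$, as one checks on the dense subspace $C_c^\infty$. So the linear ordinary differential equation $Z'=U_tB_tU_t^{-1}Z$, $Z(0)=f$, has a unique solution in $C^1([0,T];W^{m,p})$, which by uniqueness does not depend on $m$. The function $z=U_t^{-1}Z$ lies in $C([0,T];W)$, and the chain rule gives
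\begin{equation}\label{aux}
\pa_tz+v\cdot\na z=Q(z\cdot\na v).
\end{equation}
In particular $z\in C^1([0,T];W)$. Take the divergence of \eqref{aux} and use $\dv Q=\dv$. The term $\pa_iv_j\,\pa_jz_i$ appears on both sides and cancels, leaving $(\pa_t+v\cdot\na)\dv z=0$. Hence $\dv z=0$, and \eqref{swap} turns \eqref{aux} into \eqref{lin}.
\end{proof}

Under the hypothesis of (i) we have $\|z_0\|_F\le2M$. Set
\[
K=4\kappa M,\qquad T=(4C_0C_1K)^{-1},\qquad z^{(0)}=0 .
\]
As $S_nz_0\in W$, Lemma \ref{solve} defines divergence-free pairs $z^{(n)}\in C^1([0,T];W)$, $n\ge1$, by
\begin{equation}\label{iter}
\pa_tz^{(n)}+P\big((z^{(n-1)})^*\cdot\na z^{(n)}\big)=0,\qquad z^{(n)}(0)=S_nz_0 .
\end{equation}
Below, $\sup_t$ is taken over $[0,T]$. The suprema that occur are finite because $W\hookrightarrow F$.

Let $a_n=\sup_t\|z^{(n)}\|_F$. If $a_{n-1}\le K$, then \eqref{tame} and \eqref{kappa} give
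\[
a_n\le\tfrac12K+2C_0C_1Ta_{n-1}a_n\le\tfrac12K+\tfrac12a_n .
\]
By induction $a_n\le K$ for all $n$, and consequently
\begin{equation}\label{small}
C_0T\sup_t\|\na z^{(n)}\|_\infty\le\tfrac14 .
\end{equation}
Now fix $N$ and let $e_n=\sup_t[z^{(n)}]_N$. By \eqref{tame}, \eqref{kappa} and \eqref{small}, $e_n\le\kappa[z_0]_N+\frac14e_n+\frac14e_{n-1}$. Since $e_0=0$, induction gives
\begin{equation}\label{unif}
\sup_t[z^{(n)}]_N\le2\kappa[z_0]_N\qquad\text{for all $n$ and $N$.}
\end{equation}

\medskip
\noindent{\bf Step 3. Existence.}
Let $\eta_n=\sup_t\|z^{(n+1)}-z^{(n)}\|_p$. For $n\ge1$, \eqref{diff} and \eqref{small} give
\[
\eta_n\le\|\Delta_nz_0\|_p+\tfrac14\eta_n+\tfrac14\eta_{n-1},
\qquad\text{and so}\qquad
\eta_n\le\tfrac83M2^{-ns}+\tfrac13\eta_{n-1}.
\]
Thus $\sum_n\eta_n<\infty$, and $(z^{(n)})$ is a Cauchy sequence in $C([0,T];L^p)$. By \eqref{split} and \eqref{unif}, for every $N\in\N$,
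\[
\limsup_{m,n\to\infty}\ \sup_t\|z^{(m)}-z^{(n)}\|_F\le4\kappa[z_0]_N .
\]
The right side tends to $0$ as $N\to\infty$. Hence $z^{(n)}$ converges in $C([0,T];F)$ to a divergence-free pair $z$. Since $F\hookrightarrow W^{1,p}\cap L^\infty$, the products $(z^{(n-1)})^*\cdot\na z^{(n)}$ converge to $z^*\cdot\na z$ in $C([0,T];L^p)$. Integrating \eqref{iter} in time and letting $n\to\infty$ shows that $z$ solves \eqref{proj}.

\medskip
\noindent{\bf Uniqueness.}
Let $z,\tilde z\in C([0,T'];F)$ solve \eqref{proj} with the same data, for some $T'>0$. Estimate \eqref{diff} with $v=z^*$ and $\tilde v=\tilde z^*$ gives
\[
\|(z-\tilde z)(t)\|_p\le C_0\int_0^t\big(\|\na z\|_\infty+\|\na\tilde z\|_\infty\big)\|z-\tilde z\|_p\,d\tau ,
\]
and $z=\tilde z$ by Gronwall's lemma. This proves (i).

\medskip
\noindent{\bf Blow-up criterion.}
Let $z\in C([0,T^*);F)$ solve \eqref{proj}, and put $\Omega(t)=\|\na\times z(t)\|_{\dot F^0_{\infty,\infty}}$. This is comparable to the integrand in \eqref{crit}. By \eqref{blocks}, $\Omega\lesssim\|z\|_F$. So if $\|z(t)\|_F$ is bounded on $[0,T^*)$, the integral in \eqref{crit} is finite.

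For the converse, $\dv z^\pm=0$ gives
\[
\pa_l\Delta_kz_i^\pm=(-\Delta)^{-1}\pa_l\pa_j\,\Delta_k(\pa_iz_j^\pm-\pa_jz_i^\pm).
\]
On the annulus that supports the symbol of $\Delta_k$, the multiplier $(-\Delta)^{-1}\pa_l\pa_j$ agrees with convolution by an $L^1$-normalized dilate of a fixed Schwartz function. Hence $\|\na\Delta_kz\|_\infty\lesssim\Omega$. Using this for $|k|\le L$ and \eqref{blocks} for $|k|>L$, we get $\|\na z\|_\infty\lesssim L\Omega+2^{-\delta L}\|z\|_F$ for every integer $L\ge1$. The choice $L=\lceil\delta^{-1}\log_2(e+\|z\|_F)\rceil$ yields
\begin{equation}\label{log}
\|\na z\|_\infty\lesssim(1+\Omega)\log(e+\|z\|_F).
\end{equation}
Put $y(t)=e+\|z_0\|_F+2C_0\int_0^t\|\na z\|_\infty\|z\|_F\,d\tau$. By \eqref{tame} with $v=z^*$ we have $e+\|z\|_F\le y$, so \eqref{log} gives $y'\lesssim(1+\Omega)\,y\log y$. Therefore
\[
\log(e+\|z(t)\|_F)\le\log(e+\|z_0\|_F)\,\exp\Big(C\int_0^t(1+\Omega)\,d\tau\Big).
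\]
If the integral in \eqref{crit} is finite, $\|z(t)\|_F$ is thus bounded on $[0,T^*)$. In that case (i) gives solutions starting from $z(t_0)$ whose existence time does not depend on $t_0<T^*$. Taking $t_0$ close to $T^*$ and using uniqueness extends $z$ beyond $T^*$. This proves (ii).\qed

\begin{Remark}\label{cont}
The solution in (i) depends continuously on the data. Let $z$ and $\tilde z$ be the solutions constructed above from two data $z_0$ and $\tilde z_0$ with the same bound $M$. They inherit \eqref{small} and \eqref{unif}, so \eqref{diff} gives $\sup_t\|z-\tilde z\|_p\le2\|z_0-\tilde z_0\|_p$. Since $[\tilde z_0]_N\le[z_0]_N+\|z_0-\tilde z_0\|_F$, estimate \eqref{split} yields
\[
\sup_t\|z-\tilde z\|_F\le C2^{Ns}\|z_0-\tilde z_0\|_F+4\kappa[z_0]_N .
\]
Now let $\tilde z_0\to z_0$ in $F$, and then let $N\to\infty$.
\end{Remark}

\section{Appendix}

It remains to prove the commutator estimate used in Step 1.

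\begin{Proposition}\label{comm}
Let $v,z\in F$ be vector fields with $\dv v=0$. Then \eqref{pointwise} holds for every $k\in\Z$. Moreover, uniformly in $N\in\N\cup\{-\infty\}$,
\begin{equation}\label{commest}
\big\|\big(w_k[v\cdot\na,P\Delta_k]z\big)\big\|_{L^p(\ell^q)}\lesssim\|\na v\|_\infty[z]_N+\|\na z\|_\infty[v]_N .
\end{equation}
\end{Proposition}

\begin{proof}
The symbol of $P\Delta_0$ is smooth and compactly supported, and the symbol of $P$ is homogeneous of degree $0$. So $P\Delta_k$ is convolution with $H_k=2^{kd}H(2^k\cdot)$ for a matrix-valued Schwartz function $H$, and
\begin{equation}\label{H}
|H_k(x)|+|x|\,|\na H_k(x)|\lesssim\phi_k(x).
\end{equation}
Write $z=g+h$, with $g=S_{k-2}z$ and $h=z-S_{k-2}z$.

\emph{The high part.} Since $v\cdot\na h=\pa_i(v_ih)$, we have
\begin{equation}\label{kernel}
\big([v\cdot\na,P\Delta_k]h\big)(x)=\int_{\R^d}\big(v_i(x)-v_i(y)\big)\,\pa_iH_k(x-y)\,h(y)\,dy .
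\end{equation}
By the mean value theorem and \eqref{H}, this is bounded by $C\|\na v\|_\infty(\phi_k*|h|)(x)$.

\emph{The low part.} Both $g$ and $S_{k-2}v\cdot\na g$ have Fourier support in $|\xi|\le\frac23 2^k$. As $\frac23<\frac34$, both are annihilated by $\Delta_k$. Therefore
\[
[v\cdot\na,P\Delta_k]g=-H_k*\big((v-S_{k-2}v)\cdot\na g\big).
\]
By \eqref{H} and $\|\na g\|_\infty\le\kappa\|\na z\|_\infty$, this is bounded by $C\|\na z\|_\infty\,\phi_k*|v-S_{k-2}v|$.

The two bounds add up to \eqref{pointwise}. Multiplying \eqref{pointwise} by $w_k$ and applying Lemma \ref{avg}, and then \eqref{high}, gives \eqref{commest}.
\end{proof}

\end{document}
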